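\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Sp}{\mathbb S}
\newcommand{\db}{\bar\partial}
\newcommand{\oB}{\overline B}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{Flatness, Newtonian capacity and the Bergman kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a bounded pseudoconvex domain $\Omega\subset\C^n$ satisfies the scale-invariant form of the estimate $K_\Omega\gtrsim\delta_\Omega^{-2}$ if and only if its complement is at no point and no scale close to a complex hyperplane. This metric condition is also equivalent to B.-Y. Chen's capacity condition on complex lines and to Hardy's inequality. On an arbitrary bounded pseudoconvex domain we bound $K_\Omega$ from below by the Newtonian capacity of the complement. In particular, $K_\Omega$ tends to infinity at every boundary point that is regular for the classical Dirichlet problem.
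\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\C^n$ be a bounded pseudoconvex domain with Bergman kernel $K_\Omega$ and boundary distance $\delta=\delta_\Omega$. We study the estimate
\begin{equation}\label{eq:global}
K_\Omega(z)\ge c_\Omega\,\delta(z)^{-2},\qquad z\in\Omega,
\end{equation}
where $c_\Omega>0$. For $n=1$ it holds exactly when $\partial\Omega$ is uniformly perfect (cf. \cite{Zheng}). This metric property is in turn equivalent to a uniform lower bound for the logarithmic capacity $\mathcal C_l$ of the complement \cite{Pommerenke}, and to Hardy's inequality \cite{Ancona}.

For $n\ge2$, Ohsawa and Takegoshi \cite{OT} obtained \eqref{eq:global} for smooth boundaries. Chen \cite[Theorem 1.1]{Chen} proved it whenever there are $\alpha>1$ and $\varepsilon>0$ such that every $z\in\Omega$ lies on a complex line $L_z$ with
\begin{equation}\label{eq:Chen}
\mathcal C_l\bigl(L_z\cap B(z,\alpha\delta(z))\cap\Omega^c\bigr)\ge\varepsilon\,\delta(z).
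\end{equation}
He deduced \eqref{eq:global} for $C^0$ boundaries and for complements of positive volume density; see also \cite[\S1.6]{Lectures} and \cite[Theorem 1.8]{CX}. We shall replace \eqref{eq:Chen} by a condition that involves no capacity, and prove a converse.

From now on $n\ge2$. The constants $c,C$ and those implicit in $\lesssim$, $\gtrsim$, $\asymp$ are positive and depend only on $n$. For an open set $U$ and a psh function $\varphi$, put
$$
K_{U,\varphi}(z)=\sup\Bigl\{|f(z)|^2: f\in\mathcal O(U),\ \int_U|f|^2e^{-\varphi}\le1\Bigr\}.
$$
The following is a complex version of the numbers of Jones \cite{Jones}.

\begin{definition}
For $p\in\partial\Omega$ and $r>0$ set
$$
\beta(p,r)=\inf_H\ \sup_{w\in B(p,r)\setminus\Omega}\frac{d(w,H)}r,\qquad \beta(\Omega)=\inf_{p,r}\beta(p,r),
$$
where $H$ runs over the complex hyperplanes through $p$.
\end{definition}

In one variable a hyperplane is a point, and $\beta(\Omega)>0$ is uniform perfectness.

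\begin{theorem}\label{th:main}
Let $\Omega\subset\C^n$ be a bounded pseudoconvex domain. Let $\kappa\ge0$ be the largest number such that
\begin{equation}\label{eq:local}
K_{\Omega\cap B(z,r),\varphi}(z)\ge \kappa\,\frac{e^{\varphi(z)}}{r^{2n-2}\,\delta(z)^2}
\end{equation}
for all $z\in\Omega$, $r>0$ and all psh functions $\varphi$ on $\Omega$. Then
$$
\beta(\Omega)^{C}\lesssim\kappa\lesssim\beta(\Omega)^{1/2}.
$$
In particular, $\beta(\Omega)>0$ implies \eqref{eq:global}. The best constant $\kappa_0$ for the single weight $\varphi=0$ satisfies $\kappa\le\kappa_0\lesssim1/\log(e/\beta(\Omega))$.
\end{theorem}

The proof passes through the Newtonian capacity $\mathcal C_N$ of $\mathbb R^{2n}$. Write
$$
\gamma(z,r)=r^{2-2n}\,\mathcal C_N\bigl(\oB(z,r)\setminus\Omega\bigr),\qquad \gamma(\Omega)=\inf_{p\in\partial\Omega,\,r>0}\gamma(p,r).
$$

\begin{theorem}\label{th:equiv}
For a bounded pseudoconvex domain $\Omega\subset\C^n$ the following are equivalent:
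\begin{enumerate}
\item[$(a)$] $\beta(\Omega)>0$.
\item[$(b)$] \eqref{eq:local} holds for $\varphi=0$ with a positive constant.
\item[$(c)$] Chen's condition \eqref{eq:Chen} holds for some $\alpha,\varepsilon$.
\item[$(d)$] $\gamma(\Omega)>0$.
\item[$(e)$] Hardy's inequality $\int_\Omega|\phi|^2\delta^{-2}\le C_\Omega\int_\Omega|\nabla\phi|^2$ holds on $C_0^\infty(\Omega)$.
\end{enumerate}
Moreover, $\gamma(\Omega)\asymp1/\log(e/\beta(\Omega))$.
\end{theorem}

Thus Theorem \ref{th:main} applies to the same domains as Chen's theorem. What is new is that the capacity bound follows from mere non-flatness, and that it is necessary for \eqref{eq:local}.

\begin{corollary}\label{cor:classes}
A bounded pseudoconvex domain satisfies $(a)$--$(e)$ in each of the following cases:
\begin{enumerate}
\item[$(1)$] For some $s>2n-2$ and $\varepsilon,r_0>0$, the $s$-dimensional Hausdorff content of $B(p,r)\setminus\Omega$ is at least $\varepsilon r^s$ whenever $p\in\partial\Omega$ and $r\le r_0$.
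\item[$(2)$] $\partial\Omega$ is locally the graph of a continuous function.
\end{enumerate}
\end{corollary}

The volume condition of \cite{Chen} is the case $s=2n$. A ball with a hyperplane removed shows that $s=2n-2$ is not enough. The domains in $(2)$ are now known to be hyperconvex (cf. \cite{WY}); here we get a uniform capacity density and Hardy's inequality for them.

The next estimates need no assumption on the boundary.

\begin{theorem}\label{th:pointwise}
Let $\Omega\subset\C^n$ be a bounded pseudoconvex domain and $z\in\Omega$.
\begin{enumerate}
\item[$(1)$] For all $r>0$ and all psh $\varphi$,
$$
K_{\Omega\cap B(z,r),\varphi}(z)\ge\frac{e^{\varphi(z)}}{\pi^nr^{2n-2}\delta(z)^2}\exp\Bigl(-\frac C{\gamma(z,2\delta(z))}\Bigr).
$$
\item[$(2)$] If $\Omega\subset B(z,R)$, then for all $0<r\le R$,
$$
K_\Omega(z)\gtrsim\frac{\gamma(z,r)}{R^{2n-2}\,r^2\log(2R/r)}.
$$
\end{enumerate}
\end{theorem}

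\begin{corollary}\label{cor:regular}
Let $\Omega$ be a bounded pseudoconvex domain and $p\in\partial\Omega$. If
$$
\limsup_{r\to0}\frac{\gamma(p,r)}{r^2|\log r|}=\infty,
$$
then $K_\Omega(z)\to\infty$ as $z\to p$. This is the case whenever $p$ is regular for the Dirichlet problem for the Laplacian.
\end{corollary}

Hyperconvex domains are regular, so this contains Ohsawa's theorem \cite{Ohsawa} that their Bergman kernels are exhaustive.

Theorem \ref{th:pointwise} also gives \eqref{eq:global} beyond Chen's class. Let $g_\Omega$ be the pluricomplex Green function and put $R(z)=\sup\{|w-z|:g_\Omega(w,z)<-1\}$.

\begin{corollary}\label{cor:larger}
A bounded pseudoconvex domain satisfies \eqref{eq:global} if, for some $\varepsilon>0$,
\begin{equation}\label{eq:weak}
\gamma(z,2\delta(z))\ge\varepsilon\min\Bigl\{1,\ R(z)^{2n-2}\log\Bigl(2+\frac{R(z)}{\delta(z)}\Bigr)\Bigr\},\qquad z\in\Omega.
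\end{equation}
\end{corollary}

By Theorem \ref{th:equiv}, \eqref{eq:Chen} implies \eqref{eq:weak}. One would like a metric characterization of \eqref{eq:global} itself, as in the plane. For $n\ge3$ there is none.

\begin{proposition}\label{prop:examples}
\begin{enumerate}
\item[$(1)$] For $n\ge2$ there is a bounded pseudoconvex domain in $\C^n$ that satisfies \eqref{eq:weak} but not \eqref{eq:Chen}.
\item[$(2)$] For $n\ge3$ there are two bounded pseudoconvex domains, congruent under an isometry of\/ $\mathbb R^{2n}$, of which exactly one satisfies \eqref{eq:global}.
\end{enumerate}
\end{proposition}

\begin{remark}
We do not know whether \eqref{eq:global} has a metric characterization for $n=2$. The exact order of $\kappa_0$ as $\beta(\Omega)\to0$ is also left open.
\end{remark}

The proofs have two main steps. In Section 3, non-flatness is turned into Newtonian capacity by counting points on random lines. That non-flat sets with suitable topology are large is a known principle in real geometry (cf. \cite{BJ}, \cite{David}). In Section 4, Newtonian capacity is turned into capacity on a line through a \emph{prescribed} point. The qualitative antecedent is Sadullaev's theorem \cite{Sadullaev} that $\Omega^c$ is pluripolar if almost all lines through a point of $\Omega$ meet it in polar sets. We then pass from the line to $\Omega$ by $L^2$ extension, as in \cite{Chen}.

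\section{Capacities and slices}

Write $X=\C^n\setminus\Omega$ and $w=(w',w_n)$. For a compact set $F$, $\mathcal C_N(F)$ is the infimum of $\int|\nabla\phi|^2$ over compactly supported smooth (equivalently, Lipschitz) functions equal to $1$ near $F$. It is monotone and subadditive. For $0<b\le1$ we have
\begin{equation}\label{eq:cyl}
\mathcal C_N\bigl(\{|w'|\le1,\ |w_n|\le b\}\bigr)\asymp1/\log(e/b),
\end{equation}
because the Newtonian potential of normalized volume on this cylinder is $\asymp\log(e/b)$ there.

Let $\sigma$ be the invariant probability measure on the unit sphere $\Sp\subset\C^n$. We measure sets of complex lines by
$$
\int F(L)\,dL=\int_\Sp\int_{v^\perp}F(y+\C v)\,dy\,d\sigma(v).
$$
The lines meeting a ball of radius $\rho$ have measure $\asymp\rho^{2n-2}$. By Fubini's theorem,
\begin{equation}\label{eq:Fubini}
\int\!\!\int_LF(z,L)\,dA(z)\,dL=\int_{\C^n}\int_\Sp F(z,z+\C v)\,d\sigma(v)\,dV(z).
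\end{equation}

Suppose $0\in\Omega$. For $v\in\C^n$ set
$$
\Omega_v=\{t\in\C:tv\in\Omega\},\qquad E_v=\{0\}\cup\{\zeta\ne0:v/\zeta\in X\}.
$$
Then $E_v$ is a compact subset of $\{|\zeta|\le|v|/\delta(0)\}$, and $E_{\lambda v}=\lambda E_v$. The set $\{(v,\zeta):\zeta\notin E_v\}$ is biholomorphic to $\Omega\times\C^*$, hence pseudoconvex. S\l odkowski's characterization of analytic multifunctions therefore gives the following.

\begin{lemma}[cf. \cite{Slodkowski}]\label{lm:max}
Let $t\mapsto v(t)\in\C^n$ be a complex affine map on an open set $G\subset\C^k$. If $u$ is psh near $\{(t,\zeta):t\in G,\ \zeta\in E_{v(t)}\}$, then $t\mapsto\max_{\zeta\in E_{v(t)}}u(t,\zeta)$ is psh on $G$.
\end{lemma}

We also need a standard fact.

\begin{lemma}\label{lm:hom}
If $u$ is psh on $\C^n$ and $u(\lambda v)=u(v)+\log|\lambda|$, then $\int_\Sp u\,d\sigma\ge\max_\Sp u-C$.
\end{lemma}

\begin{proof}
Assume $\max_\Sp u=u(v_0)=0$. The function $\log3-u$ is nonnegative on $B(v_0,2)$, and its mean there is at most $\log3$. So its mean on $B(0,1)$ is at most $4^n\log3$. Finally, $u(v)\le u(v/|v|)$ on $B(0,1)$.
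\end{proof}

For a bounded planar domain $D\ni0$ with negative Green function $g_D$, let
$$
c_D=\exp\lim_{t\to0}\bigl(g_D(t,0)-\log|t|\bigr).
$$
B\l ocki's form \cite{Blocki} of the Ohsawa--Takegoshi theorem is as follows. If $U\subset\C^{k-1}\times D$ is pseudoconvex, $k\ge1$, and $\varphi$ is psh on $U$, then every holomorphic $f$ on $U'=U\cap\{w_k=0\}$ has a holomorphic extension $F$ with
$$
\int_U|F|^2e^{-\varphi}\le\pi c_D^{-2}\int_{U'}|f|^2e^{-\varphi}.
$$
Applying this $n-1$ times with discs of radius $r$, we get for $v\in\Sp$ and $\varphi_v(t)=\varphi(tv)$
\begin{equation}\label{eq:OT}
K_{\Omega\cap B(0,r),\varphi}(0)\ge(\pi r^2)^{1-n}K_{\Omega_v\cap\{|t|<r\},\varphi_v}(0).
\end{equation}
If $D$ is the component of $\Omega_v$ containing $0$, then $c_D=\mathcal C_l(E_v)$. So the case $k=1$ gives
\begin{equation}\label{eq:Suita}
K_{\Omega\cap B(0,r),\varphi}(0)\ge\pi^{-n}r^{2-2n}e^{\varphi(0)}\,\mathcal C_l(E_v)^2.
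\end{equation}

\section{Estimates of the Newtonian capacity}

In this section $\Omega$ is bounded and pseudoconvex, $\beta=\beta(\Omega)>0$, and $m=\log(e/\beta)\ge1$. The first lemma is a quantitative form of Hartogs' theorem that pseudoconcave graphs are holomorphic.

\begin{lemma}\label{lm:one}
Suppose $0\in\Omega$ and $\delta(0)=1$. There are $v$ with $1\le|v|\le2$ and $\zeta,\zeta'\in E_v$ such that $|\zeta|,|\zeta'|\gtrsim1$ and $|\zeta-\zeta'|\gtrsim\beta^2$.
\end{lemma}

\begin{proof}
We may assume $p=(0,\dots,0,1)\in\partial\Omega$. For $t\in\C^{n-1}$ write $E(t)=E_{(t,1)}$. Then $1\in E(0)$, and $|\zeta|^2\le1+|t|^2$ on $E(t)$. Fix $\eta=\eta(n)>0$ with $4^{n-1}\cdot12\sqrt\eta<1/4$, and put
$$
d=\sup_{|t|<\eta}\diam\bigl(E(t)\cap\{|\zeta|\ge\eta\}\bigr).
$$
We must show $d\gtrsim\beta^2$, so we may assume $d\le\eta$.

We first isolate the part of $E(t)$ near $1$. By Lemma \ref{lm:max}, $h(t)=\max_{E(t)}\re\zeta$ is psh. Since $h(0)=1$ and $h\le1+\eta^2$ on $\{|t|<\eta\}$, we have $h\ge1-\eta$ outside a subset of relative volume at most $\eta$.

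If $h(t)\ge1-\eta$, then $E(t)$ contains a point $\zeta$ with $|\zeta-1|^2\le3\eta$, and hence
$$
E(t)\subset\{|\zeta|<\eta\}\cup\{|\zeta-1|\le3\sqrt\eta\}.
$$
So the psh function $q(t)=\max_{E(t)}|\zeta(\zeta-1)|$ is at most $6\sqrt\eta$ at such points. It is at most $6$ on all of $\{|t|<\eta\}$, so its mean there is at most $12\sqrt\eta$. The mean value inequality gives $q<1/4$ on $G=\{|t|<\eta/2\}$. Thus $E(t)$ misses the circle $|\zeta-1|=1/2$ for every $t\in G$.

Put $F(t)=E(t)\cap\{|\zeta-1|<1/2\}$. Apply Lemma \ref{lm:max} to the function equal to $0$ inside this circle and to $-1$ outside. As $1\in F(0)$, the maximum principle shows $F(t)\ne\emptyset$ for all $t\in G$.

Let $P$ be one of $\zeta$, $i\zeta$, $t_j\zeta$, $it_j\zeta$. Apply Lemma \ref{lm:max} to the functions equal to $\pm\re P$ inside the circle and to $-10$ outside. Then $\max_{F(t)}\re P-d$ is subharmonic and lies below the superharmonic function $\min_{F(t)}\re P$. The least harmonic majorant of the former lies between the two. Hence there are complex-valued harmonic functions $g,g_j$ on $G$ with
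$$
|\zeta-g(t)|\le2d,\qquad|t_j\zeta-g_j(t)|\le2d\qquad(\zeta\in F(t)).
$$
Now $|t_jg-g_j|\le4d$, and $\Delta(t_jg-g_j)=4\,\partial g/\partial\bar t_j$ is harmonic. Integration against a radial test function gives $|\db g(0)|\lesssim d$. Also $|g|\le2$ and $|g(0)-1|\le2d$. By Taylor's formula there is a complex linear form $\ell$ with
$$
|\zeta-1-\ell(t)|\lesssim d+|t|^2\qquad(\zeta\in F(t),\ |t|\le\eta/4).
$$

If $w\in X\cap B(p,r)$ and $r\le\eta/8$, this applies to $t=w'/w_n$ and $\zeta=1/w_n$. It yields $|1-w_n-\ell(w')|\lesssim d+r^2$. Therefore $\beta r\lesssim d+r^2$, and the choice $r=c\beta$ with $c$ small gives $d\gtrsim\beta^2$.
\end{proof}

\begin{lemma}\label{lm:half}
There is $A=A(n)\ge1$ with the following property. For each $z\in\Omega$, the set of $v\in\Sp$ such that
$$
\diam\bigl(X\cap(z+\C v)\cap\oB(z,A\delta(z))\bigr)\ge e^{-Am}\delta(z)
$$
has measure at least $1/2$.
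\end{lemma}

\begin{proof}
Assume $z=0$ and $\delta(0)=1$. Two applications of Lemma \ref{lm:max}, the first with $\zeta'$ as an extra parameter, show that
$$
u(v)=\max_{\zeta,\zeta'\in E_v}\bigl(\log|\zeta-\zeta'|+m\log|\zeta\zeta'|\bigr)
$$
is psh. Moreover $u(\lambda v)=u(v)+(2m+1)\log|\lambda|$. By Lemmas \ref{lm:one} and \ref{lm:hom}, $\int_\Sp u\,d\sigma\ge-Cm$. Since $u\le\log2$ on $\Sp$, we have $u\ge-C'm$ on a set of measure at least $1/2$.

For $v$ in this set, let $\zeta,\zeta'$ attain the maximum. They lie in $\overline\D$, so $|\zeta|,|\zeta'|\gtrsim1$ and $|\zeta-\zeta'|\ge e^{-C'm}$. The points $v/\zeta$ and $v/\zeta'$ of $X$ have norm $\lesssim1$ and are at least $e^{-C'm}$ apart.
\end{proof}

\begin{lemma}\label{lm:many}
There is $\lambda\in(0,1)$ with $\log(1/\lambda)\lesssim m$ such that, for all $p\in X$ and $\rho>0$, the lines $L$ with $\diam(X\cap L\cap\oB(p,\rho))\ge\lambda\rho$ have measure $\gtrsim\rho^{2n-2}$.
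\end{lemma}

\begin{proof}
Assume $p=0$ and $\rho=1$, and put $B'=B(0,1/(A+1))$. Call $z\in L\cap B'$ good for $L$ if either $z\in X$, or $z\in\Omega$ and $L$ satisfies the inequality of Lemma \ref{lm:half} at $z$. Let $a(L)\le\pi$ be the area of the set of good points. By \eqref{eq:Fubini}, $\int a(L)\,dL\ge|B'|/2$.

Suppose $Y=X\cap L\cap\oB(0,1)$ has diameter less than $\lambda$. A good point $z\in\Omega$ satisfies $\oB(z,A\delta(z))\subset\oB(0,1)$, so $\delta(z)\le e^{Am}\lambda$. Thus every good point is within $Ae^{Am}\lambda$ of $Y$, and $a(L)\le\pi(2Ae^{Am}\lambda)^2$. For $\lambda=ce^{-Am}$ with $c$ small, such lines contribute at most $|B'|/4$ to the integral. The remaining lines have measure at least $|B'|/(4\pi)$.
\end{proof}

\begin{theorem}\label{th:density}
For all $p\in X$ and $r>0$ we have $\gamma(p,r)\gtrsim1/m$.
\end{theorem}

\begin{proof}
Assume $p=0$ and $r=1$. Let $\phi\in C_0^\infty(\C^n)$ be real and equal to $1$ near $X\cap\oB(0,1)$. Put $f=1-\phi$ and $\mathcal D=\int|\nabla f|^2$. We must show $m\mathcal D\gtrsim1$. Set
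$$
\rho_k=\tfrac12(\lambda/20)^k,\qquad X_0=\{0\},\qquad X_k=X\cap\oB(0,\rho_0+\dots+\rho_{k-1})\subset\oB(0,1).
$$
For a line $L$ and $q\in L$, let $f_k(q)$ be the mean of $f$ on the disc $L\cap B(q,\rho_k)$. Comparing means over concentric circles by the Cauchy--Schwarz inequality, we get
\begin{equation}\label{eq:means}
|f_k(q)-f_{k+1}(q)|^2\le\frac{\log(20/\lambda)}{2\pi}\int_{L\cap B(q,\rho_k)}|\nabla f|^2\,dA.
\end{equation}
Define
$$
n_k(L)=\max_P\sum_{q\in P}f_k(q)^2,\qquad N_k=\int n_k(L)\,dL,
$$
where $P$ runs over the subsets of $X_k\cap L$ that are $\rho_k$-separated (mutual distances $\ge\rho_k$). The function $n_k$ is bounded, upper semicontinuous and compactly supported. Since $f=0$ near $X\cap\oB(0,1)$, we have $N_k=0$ for large $k$.

Fix $k$ and write $\rho=\rho_k$. Take a maximal $10\rho$-separated set $\{p_i\}\subset X_k$, and let $\mu_i$ be the mean of $f$ on $B_i=B(p_i,11\rho)$. Put
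$$
T_k=\rho^{2n-2}\sum_i\mu_i^2,\qquad e(L)=\int_L|\nabla f|^2dA+\rho^{-2}\sum_i\int_{L\cap B_i}|f-\mu_i|^2dA.
$$
The balls $B_i$ have bounded overlap, so \eqref{eq:Fubini} and Poincar\'e's inequality give $\int e(L)\,dL\lesssim\mathcal D$.

Let $P$ attain $n_k(L)$. Each disc $L\cap B(q,\rho)$, $q\in P$, lies in some $B_i$, and each $B_i$ contains boundedly many of them. Thus $n_k(L)\lesssim e(L)+\sum_{B_i\cap L\ne\emptyset}\mu_i^2$, and
\begin{equation}\label{eq:upper}
N_k\lesssim T_k+\mathcal D.
\end{equation}

Next we enlarge $P$. Let $I(L)$ be the set of $i$ for which $X\cap L\cap\oB(p_i,\rho/10)$ contains two points at distance at least $\lambda\rho/10=2\rho_{k+1}$. By Lemma \ref{lm:many},
$$
\int\sum_{i\in I(L)}\mu_i^2\,dL\gtrsim T_k.
$$
For $i\in I(L)$, one of the two points, say $q_i$, is at distance at least $\rho_{k+1}$ from $P$. Indeed, otherwise both would be at distance less than $\rho_{k+1}$ from the same point of the $\rho$-separated set $P$, which is impossible. So $P'=P\cup\{q_i:i\in I(L)\}$ is a $\rho_{k+1}$-separated subset of $X_{k+1}\cap L$.

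As $P'$ is a union of two $\rho$-separated sets, the discs $L\cap B(q,\rho)$, $q\in P'$, have bounded overlap. By \eqref{eq:means} and the definition of $e(L)$,
$$
\sum_{q\in P}|f_k(q)-f_{k+1}(q)|^2+\sum_{i\in I(L)}|\mu_i-f_{k+1}(q_i)|^2\lesssim m\,e(L).
$$
Minkowski's inequality, first for the sums and then for $dL$, yields
\begin{equation}\label{eq:gain}
(N_k+cT_k)^{1/2}\le N_{k+1}^{1/2}+C(m\mathcal D)^{1/2}.
\end{equation}

From \eqref{eq:upper} and \eqref{eq:gain} we get
$$
(1+c')N_k^{1/2}\le N_{k+1}^{1/2}+C'(m\mathcal D)^{1/2}.
$$
Taking $k$ where $N_k$ is largest gives $\max_kN_k\lesssim m\mathcal D$. By \eqref{eq:gain} with $k=0$, the mean $\mu$ of $f$ on $B(0,11/2)$ satisfies $\mu^2\lesssim m\mathcal D$. Sobolev's inequality for $\phi$ in $\mathbb R^{2n}$ gives $(1-\mu)^2\lesssim\mathcal D$. Hence $m\mathcal D\gtrsim1$.
\end{proof}

\section{Radial and horizontal energies}

In this section $\Omega\ni0$ is any bounded pseudoconvex domain and $a\in\{0,1\}$. For a complex-valued function $\psi$ put
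$$
|\db\psi|^2=\sum_j\Bigl|\frac{\partial\psi}{\partial\bar w_j}\Bigr|^2,\qquad
\db_r\psi=\sum_j\frac{\bar w_j}{|w|}\frac{\partial\psi}{\partial\bar w_j},\qquad
|\db_h\psi|^2=|\db\psi|^2-|\db_r\psi|^2.
$$
Let $d\nu=(n-1)!\,\pi^{1-n}|w|^{2-2n-2a}dV$. In polar coordinates,
$$
\mathcal E(\psi):=\int|\db_r\psi|^2d\nu=\int_\Sp\mathcal E_v(\psi)\,d\sigma(v),\qquad
\mathcal E_v(\psi):=\int_\C\Bigl|\frac{\partial}{\partial\bar t}\psi(tv)\Bigr|^2\frac{dA}{|t|^{2a}}.
$$
Given $0\le s<\delta(0)$, let
$$
\Lambda_v=\inf\Bigl\{\int_\C|\xi_{\bar t}|^2|t|^{-2a}dA:\ \xi\in C_0^\infty(\Omega_v),\ \xi=1\text{ near }\{|t|\le s\}\Bigr\}.
$$

\begin{lemma}\label{lm:glue}
If $\Lambda>\sup_{v\in\Sp}\Lambda_v$, there is $\psi_0\in C_0^\infty(\Omega)$, equal to $1$ near $Z=\{|w|\le s\}$, with $\mathcal E(\psi_0)<\Lambda$.
\end{lemma}

\begin{proof}
For each $v$ choose a competitor $\xi$ with energy less than $\Lambda$, and extend it from the line $\C v$ to some $\tilde\xi\in C_0^\infty(\Omega)$. Take $\chi\in C_0^\infty(\Omega)$ equal to $1$ near $Z$, such that $\tilde\xi=1$ on $\C v\cap\operatorname{supp}\chi$. Then $\psi^v=\chi+(1-\chi)\tilde\xi$ extends $\xi$ and equals $1$ near $Z$. By continuity, $\mathcal E_{v'}(\psi^v)<\Lambda$ for $[v']$ near $[v]$ in $\mathbb P^{n-1}$.

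Take a finite partition of unity $\{\chi_j\}$ on $\mathbb P^{n-1}$ subordinate to such neighborhoods, and put $\psi_0(w)=\sum_j\chi_j([w])\psi^{v_j}(w)$. It equals $1$ near $Z$, so it is smooth. On each line it is a convex combination with constant coefficients, so $\mathcal E_v(\psi_0)<\Lambda$ for all $v$.
\end{proof}

The lemma gives no control of $\db_h\psi_0$. Pseudoconvexity provides such control for another function. Write $x=\log|w|^2$.

\begin{theorem}\label{th:energy}
Let $\psi_0\in C_0^\infty(\Omega)$ be equal to $1$ on $\oB(0,\rho)$, $\rho>0$, with $\mathcal E(\psi_0)<\Lambda$. Put $x_0=\log\rho^2$ and let $x_1\ge\sup_\Omega x$. Let $\theta\ge0$ be a smooth concave function on $[x_0,x_1]$ with $\theta(x_0)=0$ and $|\theta'+a\theta|\le M$, where $M>0$.

Then there is a Lipschitz function $\psi$ with compact support in $\Omega$, equal to $1$ on $B(0,\rho)$ and real if $a=0$, such that
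$$
\mathcal E(\psi)\le\Lambda,\qquad\int_{\Omega\setminus B(0,\rho)}(-\theta''(x))\,|\db_h\psi|^2d\nu\le(n-1)M\Lambda.
$$
\end{theorem}

\begin{proof}
The integration by parts below is of the $\partial\db$-Bochner--Kodaira type of Siu \cite{Siu}; compare also Yamaguchi's variation formulas \cite{Yamaguchi}.

Choose a smoothly bounded pseudoconvex domain $\Omega'$ with $\operatorname{supp}\psi_0\subset\Omega'\Subset\Omega$, and put $D=\Omega'\setminus\oB(0,\rho)$. Let $\omega_0=i\partial\db x$ and $\omega_1=i\partial x\wedge\db x$. For $\tau>0$ consider the K\"ahler form
$$
\omega=\tau^{-1}i\partial\db e^{\tau x}=e^{\tau x}(\omega_0+\tau\omega_1).
$$
Put $h=e^{-ax}$ and $S=ih\,\partial\bar\psi\wedge\db\psi$. Computing at the points $(0,\dots,0,|w|)$, we find a constant $c_n>0$ with
\begin{equation}\label{eq:traces}
S\wedge\omega_0^{n-1}=c_n|\db_r\psi|^2d\nu,\qquad(n-1)\,S\wedge\omega_1\wedge\omega_0^{n-2}=c_n|\db_h\psi|^2d\nu.
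\end{equation}
Let $\psi=\psi_\tau$ minimize
$$
J_\tau(\psi)=c_n^{-1}\int_DS\wedge\omega^{n-1}=\int_De^{(n-1)\tau x}\bigl(|\db_r\psi|^2+\tau|\db_h\psi|^2\bigr)d\nu
$$
over $\psi_0+H_0^1(D)$. The minimizer exists because $\int|\nabla\xi|^2=4\int|\db\xi|^2$ on $H_0^1(D)$. Its Euler--Lagrange equation is
$$
\Theta\wedge\omega^{n-1}=0,\qquad\text{where}\quad\Theta=h^{-1}i\partial(h\db\psi)=i\partial\db\psi-a\,i\partial x\wedge\db\psi.
$$
The principal part is the Laplacian of $\omega$. So $\psi$ is smooth on $\overline D$, and it is real if $a=0$. Extend it by $1$ on $B(0,\rho)$ and by $0$ outside $\Omega'$.

Write $W=\omega^{n-2}$ and $\theta=\theta(x)$. We claim that
\begin{equation}\label{eq:Bochner}
\int_DS\wedge(i\partial\db\theta+a\theta\omega_0)\wedge W\ge0.
\end{equation}
Since $\psi$ is locally constant on $\partial D$, the pull-back of $S$ to $\partial D$ vanishes. Also $\partial S=-h\,\partial\bar\psi\wedge\Theta$. Stokes' formula for $S\wedge i\db\theta\wedge W$ gives
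$$
\int_DS\wedge i\partial\db\theta\wedge W=\int_Dih\,\partial\bar\psi\wedge\db\theta\wedge\Theta\wedge W.
$$
Put $\Xi=-i\theta h\,\partial\bar\psi\wedge\Theta\wedge W$. From $-i\db(h\partial\bar\psi)=h\overline\Theta$ and $\db\Theta=a\,\omega_0\wedge\db\psi$ we get
$$
d\Xi=\bigl(ih\,\partial\bar\psi\wedge\db\theta\wedge\Theta+\theta h\,\overline\Theta\wedge\Theta+a\theta\,S\wedge\omega_0\bigr)\wedge W.
$$
So the left side of \eqref{eq:Bochner} equals
$$
\int_{\partial D}\Xi-\int_D\theta h\,\Theta\wedge\overline\Theta\wedge W.
$$
As $\Theta$ is a primitive $(1,1)$-form, the Hodge--Riemann relation gives $-\Theta\wedge\overline\Theta\wedge W\ge0$ pointwise. On $\partial B(0,\rho)$ we have $\theta=0$. Near $\partial\Omega'$ write $\psi=f\varrho$, where $\varrho$ is a defining function of $\Omega'$. The pull-back of $\Xi$ to $\partial\Omega'$ is that of
$$
\theta h|f|^2\,(-i\partial\varrho)\wedge i\partial\db\varrho\wedge W.
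$$
This is a nonnegative multiple of the $\omega$-trace of the Levi form times the surface element. So \eqref{eq:Bochner} follows from pseudoconvexity.

Put $b=\theta'+a\theta$, so that $i\partial\db\theta+a\theta\omega_0=\theta''\omega_1+b\,\omega_0$. By \eqref{eq:traces}, inequality \eqref{eq:Bochner} reads
\begin{equation}\label{eq:tau}
\int_De^{(n-2)\tau x}(-\theta'')|\db_h\psi|^2d\nu\le\int_De^{(n-2)\tau x}\,b\,\bigl((n-1)|\db_r\psi|^2+(n-2)\tau|\db_h\psi|^2\bigr)d\nu.
\end{equation}

Finally, let $\Lambda_0<\Lambda$ be the infimum of $\mathcal E$ over $\psi_0+H_0^1(D)$. Comparison with any fixed competitor gives $\limsup_{\tau\to0}J_\tau(\psi_\tau)\le\Lambda_0$. On the other hand $\mathcal E(\psi_\tau)\ge\Lambda_0$, and $e^{\tau x}\to1$ uniformly on $D$. Hence
$$
\mathcal E(\psi_\tau)\to\Lambda_0,\qquad\tau\int_D|\db_h\psi_\tau|^2d\nu\to0.
$$
By \eqref{eq:tau}, $\psi_\tau$ has the required properties for small $\tau$.
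\end{proof}

\section{Estimates of the Bergman kernel}

\subsection{Proof of Theorem \ref{th:pointwise}}

We take $z=0$.

\begin{proof}[Proof of\/ $(1)$]
By scaling we may assume $\delta(0)=1$. We may also assume $\gamma:=\gamma(0,2)>0$. Use Section 4 with $a=0$, $s=\rho=1/2$, $\theta=1-e^{x_0-x}$ and any $\Lambda>\sup_v\Lambda_v$. The resulting real function $\psi$ satisfies $\int_{B(0,3)}|\nabla\psi|^2\lesssim\Lambda$. Since $\psi=1$ on $B(0,1/2)$, Poincar\'e's inequality gives $\int_{B(0,3)}|1-\psi|^2\lesssim\Lambda$.

Take $\chi\in C_0^\infty(B(0,3))$ equal to $1$ near $\oB(0,2)$. Then $\chi(1-\psi)=1$ near $X\cap\oB(0,2)$, so $\gamma\lesssim\Lambda$. Thus $\Lambda_v\gtrsim\gamma$ for some $v\in\Sp$.

Let $D\supset\D$ be the component of $\Omega_v$ containing $0$, and let $g=g_D(\cdot,0)$. The number $4\Lambda_v$ is the Dirichlet capacity of $\{|t|\le1/2\}$ relative to $D$. Testing with a truncation of $-g$ gives (cf. \cite[Lemma 5.1]{Chen})
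$$
\min_{|t|=1/2}(-g)\le\frac{2\pi}{4\Lambda_v}.
$$
The function $u=\log|t|-g$ is nonnegative and harmonic on $\D$, with $u(0)=-\log\mathcal C_l(E_v)$. By Harnack's inequality, $-g\ge u\ge u(0)/3$ on $|t|=1/2$. Hence
\begin{equation}\label{eq:slice}
\mathcal C_l(E_v)\ge e^{-C/\gamma},
\end{equation}
and \eqref{eq:Suita} completes the proof.
\end{proof}

\begin{proof}[Proof of\/ $(2)$]
Use Section 4 with $a=1$ and $s=0$. In this case
\begin{equation}\label{eq:dual}
\Lambda_v=\pi^2K_{\Omega_v}(0)\ge\pi R^{-2}.
\end{equation}
Indeed, as $\xi$ runs over the competitors, the functions $\xi_{\bar t}/t$ form an affine subspace of $L^2(\Omega_v)$ with direction $\{\eta_{\bar t}:\eta\in C_0^\infty(\Omega_v\setminus\{0\})\}$. The orthogonal complement of this direction consists of the conjugates of the $L^2$ holomorphic functions $f$ on $\Omega_v$. For these, $\int f\,\xi_{\bar t}\,t^{-1}dA=-\pi f(0)$, and \eqref{eq:dual} follows.

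Take $\Lambda>\sup_v\Lambda_v$ and $\psi_0$ as in Lemma \ref{lm:glue}. Choose $0<\rho<r/4$ with $\psi_0=1$ on $\oB(0,\rho)$. Put
$$
l=\log(2R/r),\qquad x_1=\log(4R^2),\qquad\mathcal A=\{r/4<|w|<2r\}.
$$
Let $\vartheta:\mathbb R\to[0,1]$ be smooth, equal to $1$ on the interval $x(\mathcal A)$ and supported within distance $1$ of it. Solve $-\theta''=\vartheta$ with $\theta(x_0)=\theta(x_1)=0$. The Green function $G$ of $[x_0,x_1]$ satisfies $0\le G(x,y)\le x_1-y$ and $|G_x|\le1$. So $0\le\theta\lesssim l$ and $|\theta'|\lesssim1$, independently of $\rho$. Theorem \ref{th:energy} gives $\psi$ with
\begin{equation}\label{eq:shell1}
\mathcal E(\psi)\le\Lambda,\qquad\int_{\mathcal A}|\db\psi|^2dV\lesssim r^{2n}l\Lambda.
\end{equation}

The function $u_v(t)=(1-\psi(tv))/t$ vanishes near $0$ and equals $1/t$ for $|t|\ge R$. By Stokes' formula,
$$
\int_\C|\nabla u_v|^2dA=4\int_\C|\partial u_v/\partial\bar t|^2dA=4\mathcal E_v(\psi).
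$$
Integrate along rays from $|t|=2R$ and apply the Cauchy--Schwarz inequality. This shows that the mean of $|u_v|^2$ on each circle of radius between $r/4$ and $2r$ is $\lesssim R^{-2}+l\,\mathcal E_v(\psi)$. Integrating in $v$ and using \eqref{eq:dual}, we obtain
\begin{equation}\label{eq:shell2}
\int_{\mathcal A}|1-\psi|^2dV\lesssim r^{2n+2}l\Lambda.
\end{equation}

Take $\chi\in C_0^\infty(\mathcal A)$ equal to $1$ near $\{r/2\le|w|\le r\}$, with $|\nabla\chi|\lesssim1/r$. Put $\phi=\chi(1-\psi)$. By \eqref{eq:shell1} and \eqref{eq:shell2},
$$
\mathcal C_N\bigl(X\cap\{r/2\le|w|\le r\}\bigr)\le\int|\nabla\phi|^2=4\int|\db\phi|^2\lesssim r^{2n}\log(2R/r)\,\Lambda.
$$
Summing this over the radii $2^{-k}r$, $k\ge0$, gives the same bound for $\mathcal C_N(X\cap\oB(0,r))$. So
$$
\sup_vK_{\Omega_v}(0)\gtrsim\frac{\gamma(0,r)}{r^2\log(2R/r)}.
$$
Now apply \eqref{eq:OT} with radius $R$.
\end{proof}

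\subsection{Proofs of Theorems \ref{th:main} and \ref{th:equiv}}

The statements are invariant under translations, dilations and unitary maps. So whenever $\beta(\Omega)<b$, we may assume
\begin{equation}\label{eq:flat}
0\in\partial\Omega,\qquad X\cap B(0,1)\subset\{|w_n|\le b\}.
\end{equation}
Also, $\oB(z,2\delta(z))$ contains a ball of radius $\delta(z)$ centered on $\partial\Omega$, so
\begin{equation}\label{eq:center}
\gamma(z,2\delta(z))\gtrsim\gamma(\Omega).
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:main}]
The lower bound for $\kappa$ follows from Theorem \ref{th:density}, \eqref{eq:center} and Theorem \ref{th:pointwise}$(1)$. Taking $r=\diam\Omega$ and $\varphi=0$ gives \eqref{eq:global}.

Taking $r=\delta(z)$ shows $\kappa\le\kappa_0\lesssim1$. So for the upper bounds we may assume \eqref{eq:flat} with $\beta(\Omega)<b<1/16$. As in the planar case \cite{Zheng}, we compare with the annulus $Q_b=\{b<|t|<1/2\}$. Summing over the orthogonal basis $\{t^k\}_{k\in\mathbb Z}$ gives
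\begin{equation}\label{eq:annulus}
K_{Q_b}(\sqrt b)\lesssim\sum_{k\ge0}(k+1)(4b)^k+\frac1{b\log(1/b)}+\sum_{k\ge2}kb^{k-2}\lesssim\frac1{b\log(1/b)},
\end{equation}
and likewise
$$
K_{Q_b,\log|t|}(\sqrt b)\lesssim\sum_{k\ge0}(k+1)(4b)^k+\sum_{k\ge1}kb^{k-1}\lesssim1.
$$
For $z=(0,\sqrt b)$ we have $\delta(z)\le\sqrt b$ and $\{|w'|<1/2\}\times Q_b\subset\Omega\cap B(z,1)$. The weights $\varphi=0$ and $\varphi=\log|w_n|$ therefore give $\kappa_0\lesssim1/\log(1/b)$ and $\kappa\lesssim\sqrt b$. Let $b\downarrow\beta(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:equiv}]
Theorem \ref{th:main} gives $(a)\Leftrightarrow(b)$. Theorem \ref{th:density}, together with \eqref{eq:flat} and \eqref{eq:cyl}, gives $\gamma(\Omega)\asymp1/\log(e/\beta(\Omega))$, hence $(a)\Leftrightarrow(d)$. The implication $(d)\Rightarrow(e)$ is Ancona's theorem \cite{Ancona}, valid for all domains in $\mathbb R^{2n}$.

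$(e)\Rightarrow(a)$. Assume \eqref{eq:flat} with $b<1/8$. The discs $\{w'\}\times\{|w_n|\le1/2\}$, $|w'|<1/2$, have their boundaries in $\Omega$, and one of them meets $X$. By the continuity principle they all do. So $\delta(w)\le|w_n|+b$ for $w\in\Omega$ with $|w'|<1/2$. Fix nonzero $\chi\in C_0^\infty(\{|w'|<1/2\})$ and $\xi\in C_0^\infty((1/3,2/3))$, and put
$$
\phi(w)=\chi(w')\,\xi(\log|w_n|/\log b).
$$
Then $\int|\nabla\phi|^2\lesssim1$, while $\int|\phi|^2\delta^{-2}\gtrsim\log(1/b)$. So $(e)$ bounds $b$ from below.

$(d)\Rightarrow(c)$. Assume $z=0$ and $\delta(0)=1$. By \eqref{eq:slice} and \eqref{eq:center}, there are $v\in\Sp$ and $M>\log 2$, with $M$ depending only on $n$ and $\gamma(\Omega)$, such that $\mathcal C_l(E_v)\ge2e^{-M}$. Put $s=2e^{-2M}$ and $E'=E_v\cap\{|\zeta|\ge s\}$. The set function $1/\log(2/\mathcal C_l)$ is subadditive on $\overline\D$ \cite[Theorem 5.1.4]{Ransford}, so $\mathcal C_l(E')\ge s$. The map $\zeta\mapsto1/\zeta$ does not decrease distances on $E'$. Hence \eqref{eq:Chen} holds with $\varepsilon=s$ and $\alpha=2/s$.

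$(c)\Rightarrow(a)$. Put $s=1/(2\alpha+2)$ and assume \eqref{eq:flat} with $b<s/2$. For $z=(0,s)$ we have $s/2\le\delta(z)\le s$ and $B(z,\alpha\delta(z))\subset B(0,1)$. Write $L_z=z+\C v$ with $v\in\Sp$. If $z+tv\in X$ and $|t|<\alpha s$, then $|s+tv_n|\le b$. This forces $|v_n|\ge1/(2\alpha)$ and confines $t$ to a disc of radius $2\alpha b$. So \eqref{eq:Chen} gives $b\ge\varepsilon s/(4\alpha)$.
\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:classes}]
The quantity $r\beta(p,r)$ is nondecreasing in $r$, and $\beta(p,r)=1$ for $r>\diam\Omega$. So it suffices to bound $\beta(p,r)$ from below for small $r$.

$(1)$ If $\beta(p,r)<b\le1$, then $B(p,r)\setminus\Omega$ is covered by $\lesssim b^{2-2n}$ balls of radius $br$. Thus $b^{s-2n+2}$ is bounded below.

$(2)$ By compactness there are $r_0,s_0>0$ such that each $p\in\partial\Omega$ has a unit vector $e$ with
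$$
\bigl(\Omega\cap B(p,r_0)\bigr)-se\subset\Omega\quad(0\le s\le s_0),\qquad B(p-s_0e,r_0)\subset\Omega.
$$
Suppose a complex affine disc with center $p$ and radius less than $r_0$ had its boundary in $\Omega$. The continuity principle, applied to its translates by $-se$, would give $p\in\Omega$. So the boundary of every such disc meets $X$. Taking the discs orthogonal to $H$, we get $\beta(p,r)=1$ for $r\le r_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:regular}]
If $|z-p|<r$, then $\gamma(z,2r)\gtrsim\gamma(p,r)$. With $R=\diam\Omega$, Theorem \ref{th:pointwise}$(2)$ gives
$$
\liminf_{z\to p}K_\Omega(z)\gtrsim\frac{\gamma(p,r)}{R^{2n-2}r^2\log(R/r)},\qquad0<r\le R/2.
$$
This proves the first assertion. If the upper limit in the statement is finite, then $\int_0^1\gamma(p,r)\,dr/r<\infty$, and $p$ is irregular by Wiener's criterion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:larger}]
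At points where the minimum in \eqref{eq:weak} is $1$, use Theorem \ref{th:pointwise}$(1)$. At the other points we use Herbort's inequality \cite{Herbort}
$$
K_\Omega(z)\gtrsim K_{\{g_\Omega(\cdot,z)<-1\}}(z).
$$
It gives $K_\Omega(z)\gtrsim K_U(z)$, where $U$ is the component of $\Omega\cap B(z,7R(z))$ containing $z$. Since $R(z)\ge\delta(z)/e$, we may apply Theorem \ref{th:pointwise}$(2)$ to $U$ with $R=7R(z)$ and $r=2\delta(z)$. As $U^c\supset\Omega^c$, we get $K_U(z)\gtrsim\varepsilon\,\delta(z)^{-2}$.
\end{proof}

\section{Proof of Proposition \ref{prop:examples}}

For $k\in\{1,3\}$ and $j\ge1$ put
$$
a_j=4^{-j},\qquad r_j=\exp(-a_j^{-k})<a_j/10,\qquad Y_j=\{w:|w_n-a_j|\le r_j\}.
$$
Each example has the form $\Omega=D\setminus\bigcup_jY_j$. Here $D$ is a bounded convex domain lying over the half disc $\{\re w_n>0,\ |w_n|<1\}$, and every fiber contains $w'=0$. Such an $\Omega$ is connected and pseudoconvex. At each $z\in\Omega$, either $\delta(z)=\delta_D(z)$, or $\delta(z)=|z_n-a_j|-r_j$ for some $j$.

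\begin{proof}[Proof of\/ $(1)$]
Take $k=1$ and $D=\{|w'|<\re w_n,\ |w_n|<1\}$. The ball with center $(0,a_j+r_j)$ and radius $a_j/4$ meets $X$ only in $Y_j$. So $\beta(\Omega)\le8r_j/a_j\to0$, and \eqref{eq:Chen} fails by Theorem \ref{th:equiv}.

We check \eqref{eq:weak} at $z$, writing $\delta=\delta(z)$. If $\delta=\delta_D(z)$, or if $\delta=d(z,Y_j)\le r_j$, then $X\cap\oB(z,2\delta)$ contains a ball of radius $\delta/2$. So $\gamma(z,2\delta)\gtrsim1$.

Otherwise $\delta=d(z,Y_j)>r_j$ for some $j$. Then $X\cap\oB(z,2\delta)$ contains a translate of $\{|w'|\le\delta,\ |w_n|\le r_j/4\}$, and \eqref{eq:cyl} gives $\gamma(z,2\delta)\gtrsim a_j$. From $\delta\le\delta_D(z)\le|z_n|/\sqrt2$ we get $|z_n|\lesssim a_j$. Since $|w|\le\sqrt2|w_n|$ on $D$ and
$$
g_\Omega(w,z)\ge\log\Bigl|\frac{w_n-z_n}{w_n+\bar z_n}\Bigr|,
$$
we have $R(z)\lesssim|z_n|\lesssim a_j$. Hence $R(z)^{2n-2}\log(2+R(z)/\delta)\lesssim a_j^2\cdot a_j^{-1}=a_j$, as required.
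\end{proof}

\begin{proof}[Proof of\/ $(2)$]
Taking the product with a polydisc does not affect the validity of \eqref{eq:global}, so let $n=3$. Take $k=3$, and let $\Omega_1,\Omega_2$ correspond to
\begin{align*}
D_1&=\{|w_1|<1,\ |w_2|<\re w_3,\ |w_3|<1\},\\
D_2&=\{|\re w'|<1,\ |\im w'|<\re w_3,\ |w_3|<1\}.
\end{align*}
The isometry that exchanges $\im w_1$ and $\re w_2$ maps $\Omega_1$ onto $\Omega_2$.

Put $b=r_j/a_j$. The domain $\Omega_1$ contains $\D\times\{|w_2|<a_j/2\}\times(a_j+a_jQ_b)$. At $z=(0,0,a_j+a_j\sqrt b)$, estimate \eqref{eq:annulus} gives
$$
\delta_{\Omega_1}(z)^2K_{\Omega_1}(z)\lesssim\frac1{a_j^2\log(1/b)}\lesssim a_j\to0.
$$
So $\Omega_1$ does not satisfy \eqref{eq:global}.

Now let $z\in\Omega_2$ and $\delta=\delta_{\Omega_2}(z)$. If $\delta\ge\delta_{D_2}(z)/10$, then $K_{\Omega_2}(z)\ge K_{D_2}(z)\gtrsim\delta^{-2}$ by convexity. Otherwise $\delta=|z_3-a_j|-r_j<|z_3|/10$ for some $j$, so $|z_3|\le2a_j$. The map
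$$
w\mapsto(w_3+iw_1,\ w_3+iw_2,\ w_3)
$$
has Jacobian of modulus $1$. It sends $\Omega_2$ into $\mathbb H\times\mathbb H\times G_j$, where $\mathbb H$ is the right half plane and $G_j=\{t\in\D:|t-a_j|>r_j\}$. The first two coordinates of the image of $z$ have real parts at most $4a_j$. Hence
$$
K_{\Omega_2}(z)\gtrsim a_j^{-4}K_{G_j}(z_3).
$$
If $\delta\ge r_j$, the function $1/(t-a_j)$ gives $K_{G_j}(z_3)\gtrsim a_j^3\delta^{-2}$. If $\delta<r_j$, choose $t_0$ with $|t_0-z_3|=2\delta$ such that $\{|t-t_0|\le\delta\}$ misses $G_j$. The function $(t-t_0)^{-2}$ then gives $K_{G_j}(z_3)\gtrsim\delta^{-2}$. In both cases $K_{\Omega_2}(z)\gtrsim\delta^{-2}$, so $\Omega_2$ satisfies \eqref{eq:global}.
\end{proof}

\end{document}
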